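\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,parskip,times}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\val}{\mathrm{val}}
\newcommand{\port}{\mathrm{port}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Superlogarithmic Memory for Shortest-Path Routing\\ in Series-Parallel Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much memory is needed to route along shortest paths in tree-like networks. Trees and outerplanar graphs on $n$ vertices have routing schemes whose addresses and tables use $O(\log n)$ bits. Dieng and Gavoille posed the open problem of whether the same holds for series-parallel graphs, that is, graphs of treewidth two. The best bound known for these graphs was $O(\log^2 n)$.

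We show that the answer is no. Unweighted series-parallel graphs of maximum degree three require addresses or tables of $\Omega(\log^{3/2}n/\sqrt{\log\log n})$ bits, and addresses of $O(\log n)$ bits force tables of $n^{\Omega(1)}$ bits. We also lower the upper bound to $O(\log^2 n/\log\log n)$ for every fixed treewidth, which is optimal when port numbers are chosen by an adversary. Both results come from one task: comparing the difference of two numbers, held by different vertices, with a threshold that neither vertex can afford to store.
\end{abstract}

\tableofcontents

\section{Introduction}

Compact routing seeks to deliver messages along good paths while storing little at each vertex of a network. If the paths must be shortest paths then general graphs allow no real savings: tables of $\Omega(n\log n)$ bits are necessary \cite{GP96}. Much work has therefore either allowed longer paths \cite{TZ01} or restricted the network to a structured family \cite{FJ88,FG01,Pel00}. We are concerned with the second approach.

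In \emph{shortest-path routing} we are given a connected $n$-vertex graph $G$ from a known family. The edges at each vertex $u$ are identified by the \emph{ports} $1,\ldots,\deg(u)$. We must give each vertex two bit strings, an \emph{address} and a \emph{table}, so that:
\begin{enumerate}
\item a message for $v$ starts with the address of $v$ as its header, and each vertex chooses the outgoing port from the header and its own table;
\item every message travels along a shortest path of $G$.
\end{enumerate}
The goal is to keep the longest address and the longest table short. In the \emph{designer-port} model we may also choose the port numbering. In the \emph{fixed-port} model an adversary chooses it.

Trees are well understood. Fraigniaud and Gavoille \cite{FG01} and Thorup and Zwick \cite{TZ01} showed that $O(\log n)$ bits suffice with designer ports and $O(\log^2 n/\log\log n)$ bits suffice with fixed ports. The first bound is clearly optimal, and the second is optimal by \cite{FG02}. These schemes never look at distances, since a tree offers only one route. A weighted cycle is already different. There the source must compare the difference of two positions with half of the circumference, and so it stores one extra number. If cycles are nested inside one another then a vertex can take part in $\log n$ such comparisons, each with its own threshold.

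Dieng and Gavoille \cite{DG11} showed that $O(\log n)$ bits nevertheless suffice, with designer ports, for a family that contains all outerplanar and all $K_{2,4}$-minor-free graphs. They stated as an open problem whether this bound extends to graphs of treewidth two, the series-parallel graphs. The best known scheme for these graphs stores distances to recursive separators and uses $O(\log^2 n)$ bits \cite{Pel00,DG11}. To our knowledge, no lower bound beyond those for trees was known in either port model.

\subsection{Our Contributions}

We answer the question of Dieng and Gavoille in the negative. Our main result is a tradeoff between address size and table size.

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that the following holds for all large $n$ and all $w$ with $\log n\le w\le n^{1/12}$. Consider any shortest-path routing scheme for unweighted $n$-vertex series-parallel graphs of maximum degree $3$. If all tables have at most $w$ bits then some address has at least
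\[
c\cdot\log n\cdot\sqrt{\frac{\log n}{\log w}}
\]
bits. The same is true with addresses and tables exchanged. Both statements hold with designer ports and with rewritable headers of any length.
\end{theorem}

Taking $w=\log^2 n$, and then $w=n^{\epsilon}$ for $\epsilon=\min\{1/12,(c/2C)^2\}$, gives the two ends of this tradeoff.

\begin{corollary}\label{cor:lower}
Shortest-path routing in series-parallel graphs requires addresses or tables of $\Omega(\log^{3/2}n/\sqrt{\log\log n})$ bits. Moreover, for every constant $C\ge 1$, addresses of at most $C\log n$ bits force tables of $n^{\Omega(1/C^2)}$ bits.
\end{corollary}

Exact distance labels need $\Omega(\log^2 n)$ bits even in trees \cite{GPPR04}, so one might guess that the separator scheme is optimal. Our second result shows that it is not.

\begin{theorem}\label{thm:upper}
Fix $k$. Graphs of treewidth at most $k$ with positive integer edge lengths bounded by $n^{O(1)}$ have a shortest-path routing scheme whose addresses and tables have $O(\log^2 n/\log\log n)$ bits. The scheme works with fixed ports and never rewrites a header.
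\end{theorem}

Together with the lower bound for trees \cite{FG02}, this shows that the fixed-port complexity is $\Theta(\log^2 n/\log\log n)$ for every fixed treewidth $k\ge1$. In the designer-port model a gap remains between Corollary~\ref{cor:lower} and Theorem~\ref{thm:upper}.

The two tools behind these results do not mention routing. The first is a lower bound for labeling what we call a \emph{ruler system}, in which every query has a one-bit answer. The second is a \emph{threshold code}, which lets two numbers be compared under many different thresholds for roughly the cost of storing one. Section~\ref{sec:overview} describes both.

\section{Related Work}

\subsection{Compact Routing}

For trees with designer ports, the optimal label length is $\log n+\Theta((\log\log n)^2)$. The upper bound is due to Gawrychowski, Janczewski and {\L}opusza\'nski \cite{GJL21} and the lower bound to Li \cite{Li26}. Addresses of exactly $\log n$ bits force polynomial tables even in trees, but slightly longer addresses remove this obstacle \cite{FG01}. By Corollary~\ref{cor:lower}, no constant factor removes it in series-parallel graphs. Earlier work on tree-like networks includes interval routing \cite{FJ88,BLTT97} and the distance-based scheme of Flocchini and Luccio for series-parallel networks \cite{FL96}.

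For unweighted planar graphs, Rotbart and Adjiashvili \cite{RA26} recently gave shortest-path routing labels of $\tilde O(n^{1/3})$ bits, which is optimal up to logarithmic factors. If stretch $1+\epsilon$ is allowed then polylogarithmic memory suffices in planar and minor-free graphs \cite{Tho04,AG06}.

\subsection{Distance Labels and Related Techniques}

Distance labels for trees have length $\Theta(\log^2 n)$ \cite{Pel00,GPPR04,AGHP16}. The lower bounds in \cite{GPPR04,AGHP16} charge a label once for each level of a tree, as we do. They rely on a single query revealing $\Omega(\log n)$ bits, whereas a routing decision at a vertex of degree two reveals one bit. Our way of tabulating the labels used by earlier queries is in the spirit of lower bounds for simultaneous messages \cite{BGKL03} and locally decodable codes \cite{KT00}.

Our upper bound starts from separator labels \cite{Pel00,GPPR04} and uses a recursion of polylogarithmic degree, as do the fixed-port schemes for trees \cite{FG01,TZ01}. Threshold codes combine three known ideas. A symbol is recovered as the difference of two stored values, as in the Hadamard code. Averaging over a box gives almost invariant distributions, as in the Rokhlin lemma for amenable groups \cite{OW80}. Small integer combinations of a few numbers occur at only a few scales, as in the rounding method of Frank and Tardos \cite{FT87}.

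\section{Preliminaries}

\subsection{Series-Parallel Graphs and Treewidth}

A \emph{tree decomposition} of $G$ is a tree whose nodes carry vertex sets called bags. Every edge of $G$ lies in some bag, and the bags containing any one vertex form a nonempty subtree. The treewidth of $G$ is at most $k$ if there is such a tree with bags of size at most $k+1$. We call $G$ \emph{series-parallel} if its treewidth is at most two. This class contains the two-terminal series-parallel graphs, which are built from single edges by series and parallel compositions \cite{Bod98}. Our hard instances belong to this narrower class.

\subsection{Two Probabilistic Tools}

We write $\TV$ for total variation distance. We use the correlated sampling of Kleinberg and Tardos \cite{KT02} and Holenstein \cite{Hol07}, and recall its short proof.

\begin{lemma}[Correlated Sampling]\label{lem:corr}
Given finitely many distributions $\mu_a$ on a finite set, there are jointly distributed random variables $f(a)\sim\mu_a$ with $\Pr[f(a)\ne f(b)]\le 2\,\TV(\mu_a,\mu_b)$ for all $a,b$.
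\end{lemma}
\begin{proof}
Draw a sequence of independent pairs $(x,p)$, with $x$ uniform in the set and $p$ uniform in $[0,1]$. Let $f(a)$ be the $x$ of the first pair with $p<\mu_a(x)$. If $\TV(\mu_a,\mu_b)=\eta$ then the first pair accepted by $a$ or $b$ is accepted by both with probability $(1-\eta)/(1+\eta)\ge1-2\eta$.
\end{proof}

\begin{lemma}[Chernoff Bound {\cite[Theorem 4.4]{MU05}}]\label{lem:chernoff}
If $Z$ is a sum of independent indicator variables and $s\ge 6\,\mathbb{E}[Z]$ then $\Pr[Z\ge s]\le2^{-s}$.
\end{lemma}

\section{Intuition and Overview of Techniques}\label{sec:overview}

\subsection{Routing as Comparison}

Take two copies of a tree and glue them along their leaves. The result is series-parallel. With suitable lengths, a message between two leaves must stay in one copy, and the source has to know which. We can arrange for this choice to be the sign of $a+\beta-\theta$. Here $a$ belongs to one leaf, $\theta$ belongs to the other, and the offset $\beta$ belongs to their least common ancestor. The obvious scheme stores $\log n$ offsets at each leaf. The question is how far this can be compressed.

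\subsection{Ruler Systems}

For the lower bound we attach a \emph{ruler} to each node $x$ of a tree. A ruler has one leaf, called a \emph{tick}, for each value of $\theta$. Each child of $x$ sees this ruler under its own random offset. At the bottom of the tree we attach \emph{probes}, one for each value of $a$. Given the label of a probe, we can find $a+\beta$ by binary search along each ruler above it. Every unpredictable answer in these searches costs the probe one bit.

The difficulty is that the labels of the ticks may give the offsets away. A single ruler is easy to handle. Since $a$ is random, the ticks that we visit do not depend on which child of $x$ contains the probe, and a few short labels cannot describe the offsets of all the children. With two rulers this fails. The ticks visited on the first ruler depend on $a$, those on the second depend on $a+\beta$, and together they may hold secret shares of $\beta$.

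We defeat such sharing by writing $a$ with $D$ digits and letting each level shift only one of them. A \emph{phase} consists of $D$ levels which shift the digits in order, most significant first. Ticks visited earlier in the same phase do not depend on the current digit at all. Ticks from earlier phases do depend on it, so we reveal them for \emph{every} value of that digit. This reveals a great deal, but one level of large degree at the start of the phase dilutes it for all $D$ levels at once. Each phase then costs the probe $\Omega(\log n)$ bits. When tick labels have polylogarithmic length, there is room for about $\sqrt{\log n/\log\log n}$ phases.

\subsection{Threshold Codes and How to Use Them}

The upper bound exploits the secret sharing that the lower bound has to avoid. Suppose we must compare $b-a$ with one of the thresholds $\delta_1,\ldots,\delta_K$. The comparison is hard only when $b$ is close to $a+\delta_j$. We write each number as an \emph{anchor}, plus a small integer combination of the thresholds, plus a remainder. Anchors are chosen at random so that such $a$ and $b$ usually share one. The difference of their remainders then approximates $b-a-\delta_j$, whichever $j$ is being asked about.

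Doing this at every scale costs about one number in total, provided that $K$ is a small power of $\log n$. Thus one number can serve $\Theta(\log\log n)$ consecutive levels of the separator recursion.

\section{Notation and Conventions}

\textbf{General:} Logarithms are base two, $[m]=\{0,\ldots,m-1\}$, and $\one[\cdot]$ is the indicator of a condition. Signs take values in $\{-1,0,1\}$. We write $H$ for Shannon entropy and $I$ for mutual information.

\textbf{Graphs:} Graphs are connected and undirected, and $d(u,v)$ is the distance from $u$ to $v$. For a vertex set $P$, the set $N(P)$ consists of the vertices outside $P$ with a neighbor in $P$. For $u\ne v$, $\port(u,v)$ is the port at $u$ of the first edge of some shortest path to $v$.

\textbf{Routing Schemes:} The forwarding rule is deterministic. It may depend on the family and on $n$, but not on the graph. The table is everything that a vertex stores, including its own address if it needs it. We place no limit on running time. The lower bound uses only that the \emph{first} port of a route is a function of the source's table and the destination's address.

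\textbf{Scope:} Sections~\ref{sec:ruler} and~\ref{sec:graph} prove Theorem~\ref{thm:lower}. Sections~\ref{sec:codes} and~\ref{sec:scheme} prove Theorem~\ref{thm:upper}. The two proofs are independent and each has its own notation.

\section{A Lower Bound for Ruler Systems}\label{sec:ruler}

In this section we define ruler systems and show that they need long labels.

\subsection{Ruler Systems and Their Labelings}

Fix integers $D\ge1$ and $\kappa\ge10$ and put
\[
B=2^\kappa,\qquad g=D\kappa,\qquad Q=2^g=B^D,\qquad h=D^2,\qquad \Lambda=(2Q)^D .
\]
For $1\le r\le D$ let $\lambda_r=(2Q)^{D-r}$. For $a\in[Q]^D$ let $\val(a)=\sum_{r=1}^D a_r\lambda_r$. We use base $2Q$ so that adding an element of $[Q]$ to a digit causes no carry. For a \emph{level} $i\in\{1,\ldots,h\}$, let $r(i)\in\{1,\ldots,D\}$ be congruent to $i$ modulo $D$.

\begin{definition}[Ruler System]
The \emph{skeleton} is the rooted tree of depth $h$ in which a node of depth $i-1$ has $QB$ children if $r(i)=1$ and $B$ children otherwise. For a leaf $y$, let $y_i$ be its ancestor of depth $i$.
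\begin{enumerate}
\item A \emph{tick} is a pair $(x,\theta)$ where $x$ is a non-leaf node and $\theta\in[\Lambda]$.
\item A \emph{probe} is a pair $(y,a)$ where $y$ is a leaf and $a\in[Q]^D$.
\item An \emph{offset vector} $\beta$ gives each non-root node $v$ a value $\beta(v)\in[Q]$.
\end{enumerate}
Under $\beta$, the \emph{reading} of the probe $(y,a)$ at the tick $(y_{i-1},\theta)$ is
\[
\one\big[\val(a)+\beta(y_i)\lambda_{r(i)}\ge\theta\big].
\]
\end{definition}

The skeleton has $(QB^D)^D=Q^{2D}$ leaves and at most $2Q^{2D}$ nodes.

\begin{definition}[$(L,w)$-Labeling]
An $(L,w)$-labeling assigns, for each offset vector $\beta$, a label of at most $L$ bits to each probe and a label of at most $w$ bits to each tick. A single function, independent of $\beta$, must compute every reading from the labels of its probe and its tick.
\end{definition}

The goal of this section is the following lemma.

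\begin{lemma}\label{lem:ruler}
If an $(L,w)$-labeling exists and $hg(3w+4)\le B$, then $L+1\ge h(g-2)$.
\end{lemma}

Fix such a labeling for the rest of the section, and encode every tick label with exactly $w+1$ bits. Choose the offset vector $\beta$, the leaf $y$ and the vector $a\in[Q]^D$ uniformly and independently. Let $X$ be the label of the probe $(y,a)$ under $\beta$. Then $H(X)\le L+1$.

\subsection{Reading a Probe by Binary Search}

Consider a level $i$ and write $r=r(i)$. Let
\[
s_i=a_r+\beta(y_i)\in[2Q],\qquad c_i=s_i\bmod Q .
\]
For $t\in[2Q]$, let $\tau_i(t)$ be the tick $\big(y_{i-1},\ \sum_{r'<r}a_{r'}\lambda_{r'}+t\lambda_r\big)$. Since $\sum_{r'>r}a_{r'}\lambda_{r'}<\lambda_r$, the reading of $(y,a)$ at $\tau_i(t)$ is $\one[s_i\ge t]$. For $t\in[Q]$, three readings compare $c_i$ with $t$:
\begin{equation}\label{eq:three}
\one[c_i\ge t]=\one[s_i\ge t]-\one[s_i\ge Q]+\one[s_i\ge Q+t].
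\end{equation}
We record what a binary search for $c_i$ sees.

\begin{definition}[Transcript]
Let $c_i^1,\ldots,c_i^g$ be the bits of $c_i$, most significant first. Let $t_i^j\in[Q]$ have the binary expansion $c_i^1\cdots c_i^{j-1}10\cdots0$. Let $Y_i^j$ be the triple of labels of $\tau_i(t_i^j)$, $\tau_i(Q)$ and $\tau_i(Q+t_i^j)$. The \emph{transcript} of level $i$ is
\[
\Pi_i=(Y_i^1,c_i^1,\ldots,Y_i^g,c_i^g).
\]
\end{definition}

\begin{lemma}\label{lem:transcript}
For every level $i$, with $r=r(i)$:
\begin{enumerate}
\item[(a)] $c_i^j$ is determined by $X$ and $Y_i^j$;
\item[(b)] $Y_i^j$ is determined by $\beta$, $y_{i-1}$, $a_1,\ldots,a_{r-1}$ and $c_i^{<j}$;
\item[(c)] $\Pi_i$ is determined by $\beta$, $y_i$ and $a_1,\ldots,a_r$;
\item[(d)] $\Pi_i$ has exactly $g(3w+4)\le B/h$ bits.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $c_i^j=\one[c_i\ge t_i^j]$, so (a) follows from \eqref{eq:three}. The data in (b) identify the three ticks, and $\beta$ determines all labels. The data in (c) determine $y_{i-1}$ and $c_i$, so (c) follows from (b). For (d), each of the $g$ steps contributes $3(w+1)+1$ bits.
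\end{proof}

Define the \emph{gain} of level $i$ as
\[
\gamma_i=\sum_{j=1}^g H\big(c_i^j\ \big|\ y,a,\Pi_{<i},Y_i^{\le j},c_i^{<j}\big).
\]

\begin{lemma}\label{lem:sum}
$H(X)\ge\sum_{i=1}^h\gamma_i$.
\end{lemma}
\begin{proof}
We have $H(X)\ge I(X;\Pi_1,\ldots,\Pi_h\mid y,a)$. Expand the right side by the chain rule and discard the nonnegative terms belonging to the $Y_i^j$. The term belonging to $c_i^j$ is $I(X;c_i^j\mid y,a,\Pi_{<i},Y_i^{\le j},c_i^{<j})$. By Lemma~\ref{lem:transcript}(a), it equals the $j$th summand of $\gamma_i$.
\end{proof}

\subsection{Every Level Has Large Gain}

Fix a level $i$ and write $r=r(i)$. Let $z=y_{i-r}$ be the node at which the current phase begins. It has $QB$ children. Let $a_{-r}$ be $a$ with its $r$th digit removed. We split the earlier transcripts into two groups.
\begin{itemize}
\item $F_1$ lists, for each of the $Q$ possible values of $a_r$, the transcripts $\Pi_1,\ldots,\Pi_{i-r}$ that this value would produce with the given $\beta$, $y$ and $a_{-r}$. By Lemma~\ref{lem:transcript}(c,d), $F_1$ is determined by $(\beta,z,a_{-r})$ and has at most $QB$ bits.
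\item $F_2=(\Pi_{i-r+1},\ldots,\Pi_{i-1})$. These levels shift the digits $1,\ldots,r-1$. By Lemma~\ref{lem:transcript}(c), $F_2$ is determined by $(\beta,y_{i-1},a_{-r})$.
\end{itemize}
Let $S=(y,a_{-r},F_1,F_2)$. We will use three observations.
\begin{enumerate}
\item[(O1)] $S$ is determined by $(\beta,y,a_{-r})$.
\item[(O2)] $(S,a_r)$ determines $(y,a,\Pi_{<i})$.
\item[(O3)] Given $(\beta,y,a_{-r})$, the digit $a_r$ is uniform in $[Q]$, and hence so is $c_i$.
\end{enumerate}

We first bound the gain by the uncertainty that remains in the offset.

\begin{lemma}\label{lem:gain}
$\gamma_i\ge H(\beta(y_i)\mid S,\Pi_i)$.
\end{lemma}
\begin{proof}
By (O1) and Lemma~\ref{lem:transcript}(b), the tuple $(S,Y_i^{\le j},c_i^{<j})$ is determined by $(\beta,y,a_{-r},c_i^{<j})$. By (O3), $c_i^j$ is therefore a uniform bit independent of this tuple. By (O2), the $j$th summand of $\gamma_i$ is at least
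\[
H(c_i^j\mid S,a_r,Y_i^{\le j},c_i^{<j})=1-I(a_r;c_i^j\mid S,Y_i^{\le j},c_i^{<j}).
\]
The subtracted terms all appear in the chain rule expansion of $I(a_r;\Pi_i\mid S)$. Also $H(a_r\mid S)=g$ by (O1) and (O3). Summing over $j$ gives
\[
\gamma_i\ge g-I(a_r;\Pi_i\mid S)=H(a_r\mid S,\Pi_i).
\]
Finally, $\Pi_i$ contains $c_i$, and given $c_i$ the values $a_r$ and $\beta(y_i)$ determine each other.
\end{proof}

Next we show that little is known about a typical offset.

\begin{lemma}\label{lem:fresh}
$H(\beta(y_i)\mid S,\Pi_i)\ge g-2$.
\end{lemma}
\begin{proof}
By (O3), the variables $\beta$, $y$, $a_{-r}$ and $c_i$ are independent and uniform. The last three are part of $(S,\Pi_i)$. Fix any values of $a_{-r}$, $c_i$ and $z$. It suffices to prove the bound under this conditioning.

Now $F_1$ is a function of $\beta$ alone. By Lemma~\ref{lem:transcript}(b,d), the pair $(F_2,\Pi_i)$ is a function of $\beta$ and $y_{i-1}$, and it has at most $B$ bits. For a node $x$ of depth $i-1$ in the subtree of $z$, let $E_x$ be the function of $\beta$ obtained by setting $y_{i-1}=x$.

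Let $C_x$ be the set of children of $x$, and let $C$ be the union of the sets $C_x$. Then $|C|\ge QB$, and there are at most $|C|/B$ choices of $x$. Since $y_i$ is uniform in $C$ and $y$ is independent of $\beta$, the entropy to be bounded equals
\[
\frac1{|C|}\sum_x\sum_{v\in C_x}H(\beta(v)\mid F_1,E_x).
\]
Write $\beta(A)$ for the offsets of the nodes in a set $A$. Entropy is subadditive, and conditioning on $m$ bits lowers it by at most $m$. Hence
\begin{align*}
\sum_x\sum_{v\in C_x}H(\beta(v)\mid F_1,E_x)
&\ge\sum_x\Big(H(\beta(C_x)\mid F_1)-B\Big)\\
&\ge H(\beta(C)\mid F_1)-|C|\\
&\ge |C|\,g-QB-|C|\ \ge\ |C|(g-2).\qedhere
\end{align*}
\end{proof}

Lemmas~\ref{lem:sum}, \ref{lem:gain} and~\ref{lem:fresh} give $L+1\ge H(X)\ge h(g-2)$, which proves Lemma~\ref{lem:ruler}.

\section{Routing Lower Bounds via Ruler Systems}\label{sec:graph}

In this section we realize a ruler system as a series-parallel graph and prove Theorem~\ref{thm:lower}.

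\begin{lemma}\label{lem:graph}
Let $n\ge Q^{11D}$. For every offset vector $\beta$ there is an unweighted two-terminal series-parallel graph $G_\beta$ with $n$ vertices and maximum degree $3$ such that:
\begin{enumerate}
\item each probe and each tick is a vertex of degree two, with one \emph{minus} edge and one \emph{plus} edge;
\item the shortest path between a probe $(y,a)$ and a tick $(y_{i-1},\theta)$ is unique. It begins and ends with minus edges if the reading is $1$, and with plus edges if the reading is $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{The tree.} We turn the skeleton into a rooted tree $T$ of maximum degree $3$. Replace each skeleton node $x$ with a downward path, its \emph{spine}, and hang one object from each spine vertex. If $x$ is a leaf then the objects are the probes $(x,a)$. Otherwise the objects are first the spines of the children of $x$ and then, below these, the ticks $(x,\theta)$. Let $p_v$ be the vertex from which the spine of $v$ hangs.

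The leaves of $T$ are exactly the probes and ticks. The least common ancestor of $(y,a)$ and $(y_{i-1},\theta)$ is $p_{y_i}$. Since $\Lambda\le Q^{2D}$, the number $m$ of vertices of $T$ satisfies $4\le m\le 2Q^{2D}(1+2\Lambda)\le6Q^{4D}$.

\textbf{Signed weights.} Define a potential $\pi$ on $T$ by
\[
\pi(y,a)=2\val(a)+1,\qquad \pi(x,\theta)=-2\theta,\qquad \pi(p_v)=-\beta(v)\lambda_{r(i)}\ \text{ for $v$ of depth $i$},
\]
and $\pi=0$ elsewhere. For an edge $e$ from a parent $p$ to a child $q$, let $\omega(e)=\pi(q)-\pi(p)$. Since $|\pi|\le2\Lambda$, we have $|\omega(e)|\le4\Lambda$. Along the path of $T$ between $(y,a)$ and $(y_{i-1},\theta)$, the sum of $\omega$ telescopes to
\begin{equation}\label{eq:omega}
\pi(y,a)+\pi(y_{i-1},\theta)-2\pi(p_{y_i})=2\big(\val(a)+\beta(y_i)\lambda_{r(i)}-\theta\big)+1 .
\end{equation}
This is positive if the reading is $1$ and negative otherwise.

\textbf{The graph.} Take two copies $T^-$ and $T^+$ of $T$ and identify corresponding leaves. The minus edge of a leaf is its edge in $T^-$, and the plus edge is its edge in $T^+$. In $T^-$, give the leaf edges length $10\Lambda m$ and all other edges length $5\Lambda$. In $T^+$, give each edge $e$ its length in $T^-$ plus $\omega(e)$. All lengths are positive integers of size at most $11\Lambda m$.

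A path between two leaves which visits a third leaf uses at least four leaf edges, so its length is at least $36\Lambda m$. The path within $T^-$ has length at most $25\Lambda m$. A shortest path therefore visits no third leaf, and so it is the tree path in $T^-$ or in $T^+$. The length of the second minus the length of the first is \eqref{eq:omega}. This gives the second property.

For a non-leaf vertex $p$ of $T$, we claim that the two copies of its subtree form a two-terminal series-parallel graph with terminals $p^-$ and $p^+$. Each child $q$ contributes the series composition of the edge $p^-q^-$, the graph for $q$, and the edge $q^+p^+$. The middle part is absent if $q$ is a leaf. These contributions are composed in parallel, so the claim follows by induction.

Finally, replace each edge by a path of unit edges of the same length. The number of vertices is then at most $22\Lambda m^2\le792\,Q^{10D}\le Q^{11D}$, because $Q\ge2^{10}$. Reach exactly $n$ vertices by composing a path in series at one copy of the root. That copy had degree two, so the maximum degree remains $3$.
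\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that one kind of string, tables or addresses, always has at most $w$ bits, and that the other kind always has at most $L$ bits. Set
\[
\kappa=\lceil\log(w\log^2n)\rceil+10,\qquad D=\left\lfloor\sqrt{\frac{\log n}{11\kappa}}\right\rfloor .
\]
For large $n$, the bounds on $w$ give $11\kappa\le\log n$ and $\kappa\le4\log w$. Hence $D\ge1$ and $D=\Theta(\sqrt{\log n/\kappa})$. Also $Q^{11D}=2^{11D^2\kappa}\le n$, so Lemma~\ref{lem:graph} applies.

Run the routing scheme on each $G_\beta$. Append one bit to the table of each probe and tick, saying which of its two ports is the minus edge. By Lemma~\ref{lem:graph}, a reading is a fixed function of the extended table of either endpoint and the address of the other.

If tables have at most $w$ bits, label ticks by their extended tables and probes by their addresses. Otherwise, label ticks by their addresses and probes by their extended tables. In both cases we obtain an $(L+1,\lfloor w\rfloor+1)$-labeling. It meets the hypothesis of Lemma~\ref{lem:ruler}, since
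\[
hg\,(3(w+1)+4)=D^3\kappa\,(3w+7)\le 10\,w\log^2n\le B .
\]
As $g\ge10$, we conclude that
\[
L+2\ge h(g-2)\ge\tfrac45D^3\kappa=\Omega\!\left(\frac{\log^{3/2}n}{\sqrt{\log w}}\right).\qedhere
\]
\end{proof}

\section{Threshold Codes}\label{sec:codes}

We now turn to the upper bound. Throughout this section, fix integers $K\ge1$ and $M\ge2$, and integer \emph{thresholds} $\delta=(\delta_1,\ldots,\delta_K)$ with $|\delta_j|\le M$. Let $R=18K^2$ and $J=\lceil\log_RM\rceil$. We call the elements of $[J]$ \emph{scales}. We will prove the following.

\begin{lemma}[Threshold Code]\label{lem:code}
There is a random assignment of a \emph{source code}, a \emph{target code} and a set $\Bad(a)\subseteq[J]$ to each integer $a$ with $|a|\le M$, such that:
\begin{enumerate}
\item \textbf{Correct:} a decoder which depends only on $K$ and $M$ always computes the sign of $b-a-\delta_j$ from $j$, the source code of $a$ and the target code of $b$;
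\item \textbf{Short:} each target code has $O(J\log R)$ bits, and the source code of $a$ has $O\big((J+K^3+K|\Bad(a)|)\log R\big)$ bits;
\item \textbf{Rarely Bad:} $\Pr[t\in\Bad(a)]\le1/K$ for all $a$ and $t$, and the sets $\{a:t\in\Bad(a)\}$ for $t\in[J]$ are mutually independent.
\end{enumerate}
\end{lemma}

Note that $J\log R=O(\log M+\log R)$. Storing the thresholds themselves would cost $K\log M$ bits.

\subsection{Critical Scales}

Our anchors are unreliable at a scale where the thresholds satisfy an approximate relation. We first show that there are few such scales.

\begin{definition}[Critical Scale]
A vector $z\in\mathbb{Z}^K$ is \emph{short} if $\|z\|_\infty\le R$. A scale $t$ is \emph{critical} if some short $z$ satisfies $R^t\le|\ip z\delta|\le2R^{t+2}$.
\end{definition}

\begin{lemma}\label{lem:critical}
At most $K(2K+3)$ scales are critical.
\end{lemma}
\begin{proof}
Otherwise there are critical scales $t_1<\cdots<t_{K+1}$ which are congruent modulo $2K+3$. Let $z_1,\ldots,z_{K+1}$ be short vectors witnessing them. These vectors are nonzero and linearly dependent. So for some $1\le m\le K$, the vectors $z_1,\ldots,z_m$ are independent and their span contains $z_{m+1}$.

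Apply Cramer's rule to a nonsingular $m\times m$ submatrix of the integer matrix $(z_1,\ldots,z_m)$. It shows that the coefficients of $z_{m+1}$ in this basis have absolute value at most $m!\,R^m$. Since $m\cdot m!\le m^m\le R^K$,
\[
|\ip{z_{m+1}}\delta|\le m\cdot m!\,R^m\cdot2R^{t_m+2}<R^{t_m+2K+3}\le R^{t_{m+1}} .
\]
This contradicts the choice of $z_{m+1}$.
\end{proof}

\subsection{Anchors}

For a scale $t$ and an integer $a$, let $\mu_{t,a}$ be the distribution of $a-\ip z\delta-s$, where $z\in[R]^K$ and $s\in[R^{t+2}]$ are uniform and independent. Shifting $z_j$ or $s$ by one shows that
\begin{equation}\label{eq:tv}
\TV(\mu_{t,a},\mu_{t,a+\delta_j})\le\frac1R,\qquad \TV(\mu_{t,a},\mu_{t,a+1})\le\frac1{R^{t+2}} .
\end{equation}
Independently for each $t$, apply Lemma~\ref{lem:corr} to the distributions $\mu_{t,a}$ with $|a|\le2M+4R^{t+1}$. Call the resulting value $f_t(a)$ the \emph{anchor} of $a$ at scale $t$. It lies in the support of $\mu_{t,a}$, so we can fix $z_t(a)\in[R]^K$ and $s_t(a)\in[R^{t+2}]$ with
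\begin{equation}\label{eq:anchor}
a=f_t(a)+\ip{z_t(a)}\delta+s_t(a).
\end{equation}
We will store only the rounded remainder $\sigma_t(a)=\lfloor s_t(a)/R^t\rfloor\in[R^2]$.

\begin{definition}[Bad Scale]
For $|a|\le M$, the set $\Bad(a)$ consists of the scales $t$ such that $f_t(a+\delta_j+e)\ne f_t(a)$ for some $j$ and some integer $e$ with $|e|\le4R^{t+1}$.
\end{definition}

\begin{lemma}\label{lem:bad}
$\Pr[t\in\Bad(a)]\le1/K$.
\end{lemma}
\begin{proof}
Fix $j$. By \eqref{eq:tv} and Lemma~\ref{lem:corr}, the anchors of $a$ and $a+\delta_j$ differ with probability at most $2/R$. The integers $a+\delta_j+e$ form $8R^{t+1}$ consecutive pairs, and each pair has different anchors with probability at most $2/R^{t+2}$. A union bound over these events and over $j$ gives $18K/R=1/K$.
\end{proof}

At the remaining scales, two remainders stand in for any of the thresholds.

\begin{lemma}\label{lem:estimate}
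Let $|a|,|b|\le M$ and $\Delta=b-a-\delta_j$. Suppose that $|\Delta|\le4R^{t+1}$, that $t$ is not critical and that $t\notin\Bad(a)$. Then
\[
\big|\Delta-R^t(\sigma_t(b)-\sigma_t(a))\big|\le2(R^t-1).
\]
\end{lemma}
\begin{proof}
Since $t\notin\Bad(a)$, we have $f_t(b)=f_t(a)$. Let $z=z_t(b)-z_t(a)-\mathbf e_j$, where $\mathbf e_j$ is the $j$th unit vector. Then $z$ is short, and \eqref{eq:anchor} gives
\[
\Delta=\ip z\delta+s_t(b)-s_t(a).
\]
Thus $|\ip z\delta|\le4R^{t+1}+R^{t+2}\le2R^{t+2}$. As $t$ is not critical, it follows that $|\ip z\delta|\le R^t-1$. Rounding the two remainders down changes their difference by at most $R^t-1$.
\end{proof}

\subsection{Encoding and Decoding}

\begin{proof}[Proof of Lemma~\ref{lem:code}]
The target code of $b$ consists of $b$ and of $\sigma_t(b)$ for every scale $t$. Call a scale \emph{explicit} for $a$ if it is critical or lies in $\Bad(a)$. The source code of $a$ consists of:
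\begin{itemize}
\item the number $a$, and $\sigma_t(a)$ for every $t$;
\item one bit for each scale, saying whether it is explicit;
\item for each explicit $t$, the $K$ residues $\lfloor\delta_j/R^t\rfloor\bmod R^2$.
\end{itemize}
The length bounds follow from Lemma~\ref{lem:critical}. The third property follows from Lemma~\ref{lem:bad} and the independence of the maps $f_t$.

It remains to find the sign of $\Delta=b-a-\delta_j$. The decoder runs through $t=J-1,\ldots,0$. On entering scale $t$ it is guaranteed that $|\Delta|\le4R^{t+1}$. This holds at the start because $|\Delta|\le3M\le4R^J$. At scale $t$ it computes an integer $\Delta_t$ with $|\Delta-\Delta_t|\le2(R^t-1)$, as follows.
\begin{enumerate}
\item If $t$ is not explicit for $a$, let $\Delta_t=R^t(\sigma_t(b)-\sigma_t(a))$. The error bound is Lemma~\ref{lem:estimate}.
\item If $t$ is explicit for $a$, let $\Delta_t=b-a-R^t\lfloor\delta_j/R^t\rfloor$. The error is at most $R^t-1$. The codes determine $\Delta_t$ modulo $R^{t+2}$. Since $|\Delta_t|\le5R^{t+1}<R^{t+2}/2$, they determine $\Delta_t$.
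\end{enumerate}
If $t=0$ then $\Delta_t=\Delta$. If $|\Delta_t|>2R^t$ then $\Delta_t$ and $\Delta$ have the same sign. In either case the decoder returns the sign of $\Delta_t$. Otherwise $|\Delta|\le4R^t$, and it proceeds to scale $t-1$.
\end{proof}

\section{Routing Schemes via Threshold Codes}\label{sec:scheme}

In this section we prove Theorem~\ref{thm:upper}. Fix a graph $G=(V,E)$ of treewidth at most $k$, and let $M=n^{O(1)}$ bound all distances in the family. Hidden constants may depend on $k$ and on the exponent in $M$. Put
\[
\rho=\max\{2,\lfloor(\log n)^{1/13}\rfloor\},\qquad \nu=2(k+1)(\rho+2k+2),\qquad K=\nu^4 .
\]

\subsection{A Shallow Separator Hierarchy}

We use a standard way of dividing a graph of bounded treewidth.

\begin{lemma}\label{lem:divide}
Let $P\subseteq V$ be nonempty with $|N(P)|\le2k+2$. There is a set $U(P)\supseteq N(P)$ of at most $\nu$ vertices such that every component $P'$ of $G[P\setminus U(P)]$ satisfies $|P'|\le|P|/\rho$, $N(P')\subseteq U(P)$ and $|N(P')|\le2k+2$.
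\end{lemma}
\begin{proof}
Root a tree decomposition of $G$ with bags of size at most $k+1$. Charge each vertex of $P$ to one node whose bag contains it. While some remaining subtree has charge more than $|P|/\rho$, mark the root of a deepest such subtree and discard that subtree. This marks fewer than $\rho$ nodes. Next, for each vertex of $N(P)$, mark a node whose bag contains it. Finally, close the marked set under least common ancestors, which at most doubles its size. Let $U(P)$ be the union of the marked bags.

Each component of unmarked nodes has charge at most $|P|/\rho$. It is adjacent to at most one marked node above it and, by the closure, to at most one below it.

The nodes whose bags meet $P'$ are unmarked and form a subtree, so they lie in one such component. This bounds $|P'|$. A vertex of $N(P')$ lies in $N(P)$ or in $P\cap U(P)$, and hence in $U(P)$. It thus appears both in a marked bag and in a bag of the component. So it appears in one of the at most two marked bags adjacent to the component.
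\end{proof}

\begin{definition}[Pieces]
The set $V$ is a \emph{piece}. If $P$ is a piece then each component of $G[P\setminus U(P)]$ is a piece, called a \emph{child} of $P$.
\end{definition}

The pieces containing a vertex $v$ form a chain. Its last member is the only piece $P$ of the chain with $v\in U(P)$. The chain has at most $\ell=1+\log_\rho n=O(\log n/\log\log n)$ members. Give each piece a distinct identifier of $O(\log n)$ bits, and give the vertices of each $U(P)$ distinct indices in $[\nu]$.

\subsection{The Labels}

For each piece $P$, independently, take a threshold code from Lemma~\ref{lem:code} for the thresholds
\[
\delta_{x,y,x',y'}=d(x',y')-d(x,y),\qquad x,y,x',y'\in U(P).
\]
A threshold is numbered by the indices of its four vertices, and unused numbers get the threshold $0$.

Each vertex $v$ receives one label, which serves as both its address and its table. For each piece $P$ containing $v$, the label holds the identifier of $P$ and the following data.
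\begin{enumerate}
\item Suppose $v$ lies in a child $P'$ of $P$. For each $x\in N(P')$ it stores the index of $x$ in $U(P)$, the distance $d(v,x)$, and both $\port(v,x)$ and $\port(x,v)$. For all $x,x'\in N(P')$ it stores the source and target codes of $d(v,x)-d(v,x')$ in the code of $P$.
\item Suppose $v\in U(P)$. It stores its own index and the target code of $0$ in the code of $P$. For each other $x\in U(P)$ it stores the index of $x$, $d(v,x)$ and $\port(v,x)$.
\end{enumerate}

\begin{lemma}\label{lem:route}
The labels of distinct vertices $u$ and $v$ determine the port at $u$ of the first edge of a shortest path to $v$.
\end{lemma}
\begin{proof}
The identifiers reveal the last piece $P$ that contains both vertices. Let $Y=\{v\}$ if $v\in U(P)$. Otherwise let $Y=N(P_v)$, where $P_v$ is the child of $P$ containing $v$. In both cases $Y\subseteq U(P)$, and every path from $u$ to $v$ meets $Y$.

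First suppose $u\in U(P)$. If $u\in Y$ then the label of $v$ contains $\port(u,v)$. Otherwise the labels give $d(u,y)+d(y,v)$ for every $y\in Y$, and we return $\port(u,y)$ for a minimizer $y$.

Now suppose $u$ lies in a child $P_u$ of $P$, so that $v\notin P_u$. For $x\in N(P_u)$ and $y\in Y$ let
\[
\phi(x,y)=d(u,x)+d(x,y)+d(y,v)\ \ge\ d(u,v).
\]
On a shortest path from $u$ to $v$, the first vertex outside $P_u$ lies in $N(P_u)$, and no vertex of $Y$ precedes it. Hence the minimum of $\phi$ is $d(u,v)$. Moreover,
\[
\phi(x,y)-\phi(x',y')=\big(d(v,y)-d(v,y')\big)-\big(d(u,x')-d(u,x)\big)-\delta_{x,y,x',y'} .
\]
The label of $v$ has the target code of the first term, and the label of $u$ has the source code of the second. Together they have the four indices. By Lemma~\ref{lem:code} we can compare any two values of $\phi$. We find a minimizer $(x,y)$ and return $\port(u,x)$.
\end{proof}

\begin{lemma}\label{lem:size}
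With positive probability, every label has $O(\log^2n/\log\log n)$ bits.
\end{lemma}
\begin{proof}
We have $J\log R=O(\log n)$ and $K^3\log R=O(\rho^{12}\log\rho)=O(\log n)$. So, apart from bad scales, each piece contributes $O(\log n)$ bits to a label, except that the last piece contributes $O(\rho\log n)$ bits. The total is $O(\ell\log n)$.

Fix a vertex $v$. Let $Z$ count the pairs $(P,t)$ such that $t$ is bad for some number whose source code $v$ stores for $P$. There are at most $(2k+2)^2$ such numbers for each piece. By Lemma~\ref{lem:code}, $Z$ is a sum of independent indicators, and $\mathbb{E}[Z]\le(2k+2)^2\ell J/K$. By Lemma~\ref{lem:chernoff}, $Z\le6\,\mathbb{E}[Z]+2\log n$ except with probability $1/n^2$. In that case the bad scales contribute
\[
O(ZK\log R)=O(\ell J\log R+K\log R\cdot\log n)=O(\ell\log n)
\]
bits, because $K\log R=O(\rho^4\log\rho)=O(\ell)$. A union bound over $v$ completes the proof.
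\end{proof}

Fix codes as in Lemma~\ref{lem:size}, and let every vertex forward messages as in Lemma~\ref{lem:route}. Each step lowers the distance to the destination by the length of the edge used, so the route is a shortest path. This proves Theorem~\ref{thm:upper}.

The same hierarchy shows that the polynomial tables of Corollary~\ref{cor:lower} are also sufficient. For a constant $0<\epsilon\le1$, take $\rho=\lceil n^\epsilon\rceil$ and drop the codes. Let the table of $u$ hold distances and ports to all of $U(P)$ for every piece $P$ containing $u$. The rule in the first case of Lemma~\ref{lem:route} then works for every source, and it reads only $O(\log n)$ bits per piece from the destination. This gives addresses of $O(\epsilon^{-1}\log n)$ bits and tables of $O(\epsilon^{-1}n^\epsilon\log n)$ bits.

\section{Future Work}

We leave three questions open.
\begin{enumerate}
\item What is the optimal memory for series-parallel graphs with designer ports? We have placed it between $\Omega(\log^{3/2}n/\sqrt{\log\log n})$ and $O(\log^2n/\log\log n)$.
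\item For addresses of $C\log n$ bits with $C$ large, is the optimal table size closer to our lower bound $n^{\Omega(1/C^2)}$ or to our upper bound $n^{O(1/C)}$?
\item Does Theorem~\ref{thm:upper} hold for arbitrary positive real edge lengths?
\end{enumerate}
The first two gaps have the same cause. In Lemma~\ref{lem:fresh} we list the earlier transcripts for all $Q$ values of a digit, and this forces the digits to be short. An argument that avoids this list could let every level shift all of $a$, which is what a matching lower bound would need from our construction.

\end{document}
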